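\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\newcommand{\cf}{{\it cf.} }
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\epsilon}{\varepsilon}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On uniform bounds for Mordell-Weil ranks over complements of arrangements.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} The Mordell-Weil rank of an abelian scheme without fixed part over the complement of a hyperplane arrangement is classically bounded by a linear function of the number of hyperplanes.

We show that it is bounded in terms of the relative dimension alone, unless a factor of the abelian scheme comes from a pencil of hyperplanes. No assumption is made on the multiple points of the arrangement, on the type of reduction or on the monodromy. The proof uses a partial differential equation of bounded order which is satisfied by all the abelian logarithms at once.

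We also treat arrangements of plane curves of bounded degree, and the irregularity of coverings with arbitrary Galois group.
\end{abstract}

\maketitle

\begin{sloppypar}

\section{Introduction}

\subsection{} Let $S$ be the complement of $n$ hyperplanes in the complex projective space $\PP^N$, $N\geq 2$, and let $f: A\to S$ be an abelian scheme of relative dimension $g$ without fixed part. The group of sections $A(S)$, which is the Mordell-Weil group of the generic fiber, is finitely generated. Restriction to a general line and the bound of Ogg and Shafarevich \cite{O} give
\begin{equation}\label{OS} \rk A(S)\leq 2g\,(n-2).\end{equation}

For isotrivial families, this rank is governed by Alexander invariants of the discriminant \cite{CL1}\cite{L}. Finer bounds are known for certain elliptic threefolds \cite{CL1}\cite{Kl}, and restriction to rational curves was recently applied to more general elliptic fibrations \cite{G}. Like \eqref{OS}, these bounds grow with the degree of the discriminant.

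The topology of arrangements offers, on the other hand, some bounds which are independent of $n$. A pencil of plane curves of degree $>1$ with irreducible general member has at most four members which are unions of lines \cite{LY}\cite{PY}\cite{Y} (\cf \cite{CL2} for curves of bounded degree). The monodromy eigenvalues on the first cohomology of the Milnor fiber of an essential line arrangement have order at most five \cite{XYZ}. These results concern local systems of rank one.

\subsection{} This leads to the question:

\smallskip {\it Is $\rk A(S)$ bounded independently of the arrangement?}

\smallskip Let us say that an abelian scheme over $S$ {\it comes from a pencil} if its generic fiber is isogenous to the pull-back of an abelian variety over $\C(t)$ by a linear projection $\PP^N\dashrightarrow \PP^1$. For such abelian schemes, the question amounts to the boundedness of ranks over $\C(t)$, which is open even for $g=1$. We prove that this is the only obstacle.

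\begin{thm}\label{T1} For every $g$, there is a constant $c(g)$ with the following property. Let $A$ be an abelian scheme of relative dimension $g$ over the complement $S$ of any hyperplane arrangement in any $\PP^N$. Assume that no non-zero abelian subscheme of $A$ comes from a pencil.

\smallskip Then $\rk A(S)\leq c(g)$.
\end{thm}

For instance, an elliptic curve over $\C(s,x)$ whose discriminant is a union of lines has rank at most $c(1)$, unless it is defined over the subfield generated by a quotient of two linear polynomials.

\subsection{} We shall deduce this from a statement about plane curves of bounded degree. Let $A$ be an abelian scheme over a dense open subset $S\subset\PP^2$. We say that $A$ is {\it $\delta$-fibered} if there is a one-parameter family of plane curves of degree $\leq \delta$, with irreducible general member $\Lambda$, such that $A$ has a non-zero fixed part over the normalization of $\Lambda\cap S$. By the theorem of the fixed part \cite{D2}, this means that $R_1f^{an}_\ast\Q$ has a non-zero section over this normalization. In this form, the definition applies to any local system.

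\begin{thm}\label{T2} For every $g$ and $\delta\geq 1$, there is a constant $c(g,\delta)$ with the following property. Let $A$ be an abelian scheme of relative dimension $g$ over $S\subset \PP^2$. Assume that

$i)$ $\PP^2\setminus S$ is a union of curves of degree $\leq\delta$,

$ii)$ $A$ is not $\delta$-fibered.

\smallskip Then $\rk A(S)\leq c(g,\delta)$.
\end{thm}

The proof is by contradiction and gives no value for the constants. We do not know whether the dependence on $\delta$ can be removed when no factor of $A$ comes from a curve after a finite base change.

\subsection{} As in Manin's work \cite{Ma}, we study sections through the differential equations of their logarithms. The point is that in two variables there are about $j^2/2$ derivatives of order $\leq j$, whereas the poles which they create along the discriminant come only from the $2g$ periods, and grow linearly with $j$. A count of degrees, in the style of generalized Wronskians and Pl\"ucker formulas, then yields an equation of bounded order satisfied by all the logarithms. This count can be made along any pencil of curves of bounded genus, and it shows moreover that these curves are {\it not} characteristic for the equation (\S 4).

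If the rank is large, the maximality of the relative algebraic monodromy \cite{A1} forces most of the discriminant to be characteristic, hence tangent to a web of small degree (\S 5). A positive proportion of its components then move in a bounded one-parameter family. Applying the first count to this family leads to a contradiction (\S 6).

\subsection{} The same argument applies to abelian integrals on finite coverings, with arbitrary Galois group (\S 7.1).

\begin{thm}\label{T3} For every $d$, there is a constant $c'(d)$ with the following property. Let $Y\to \PP^N$ be a normal covering of degree $d$ branched along hyperplanes. Assume that the general member of every pencil of hyperplanes has irreducible inverse image. Then the irregularity of a smooth projective model of $Y$ is at most $c'(d)$.
\end{thm}

The assumption is needed, as one sees from double coverings branched along many members of a pencil. In \S\S 7.2, 7.3, we give applications to ramified base changes of Kuga families and to sections of families of curves.

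\section{Abelian logarithms along a pencil}

Let $K_0=\C(s,x)$ be the function field of $\PP^2$, and $K$ a finite extension. A {\it pencil} of $K$ is a subfield $k\supset \C$ of transcendence degree one, algebraically closed in $K$. We denote by $C$ the smooth projective $k$-curve with function field $K$. Its closed points are prime divisors on a smooth complex surface with function field $K$; they are always counted with their degrees over $k$. The {\it degree} of the pencil is the degree of the image of $C$ in $\PP^2_k$.

In this section, $A$ is a simple abelian scheme of relative dimension $\leq g$ over $S\subset \PP^2$ which is not $\delta$-fibered. In particular it has no fixed part. We set $r=\rk A(S)$, and write $\Pi$ for the fundamental group of $S$, which may be shrunk at will, and $V_A$ for the $\Pi$-module $H_1(A_t,\Q)$. The latter is semisimple \cite{D2}.

\subsection{Relative monodromy}

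\begin{lem}\label{L1} Let $P\in A(S)$ be non-torsion, $\Pi'\subset\Pi$ a subgroup of finite index, and $V'$ a non-zero quotient of the $\Q[\Pi']$-module $V_A$. Then the class of $P$ in $H^1(\Pi',V')$ is non-zero.
\end{lem}

\begin{proof} The section $P$ defines an extension of $\Q$ by $V_A$. Let $U\subset V_A$ be its relative algebraic monodromy, that is, the subgroup of its algebraic monodromy group which acts trivially on $V_A$. We claim that $U=V_A$. If $A$ acquires no fixed part on a finite covering, this is a theorem of Andr\'e (\cite{A1}, \cf \cite[Theorem 1.1.1]{A2}). Otherwise $A$, being simple, becomes a constant abelian scheme $A_0\times S'$ on a Galois covering $S'$. Then $U$ is the image of $H_1(S',\Q)$ by the non-constant morphism $P: S'\to A_0$. This is the homology of a non-zero Galois-stable abelian subvariety, hence of $A_0$.

Since $U$ is connected, it lies in the Zariski closure of $\Pi'$. If the class of $P$ vanished, $U$ would map to $0$ in $V'$.
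\end{proof}

Let $A'$ be a non-zero quotient of $A_K$, with homology local system $V$, and let $k$ be a pencil of $K$. A closed point of $C$ is {\it bad} if the local monodromy of $V$ around it is non-trivial, or equivalently if $A'$ has bad reduction there. From now on, $B$ denotes the reduced divisor of bad points, $n=\deg B$, and $\gamma$ is the genus of $C$.

\begin{lem}\label{L2} If the pencil has degree $\leq \delta$, then $r\leq 2g\,(2\gamma+n)$.
\end{lem}

\begin{proof} The images in $\PP^2$ of the members of the pencil form a one-parameter family of irreducible curves. Its total space has function field $K_1\subset K$. After shrinking $S$, the fields $K\supset K_1$ correspond to subgroups of finite index $\Pi'\subset\Pi_1\subset \Pi$. The fundamental group of a general member of the plane family has a normal image $\Phi_1\subset\Pi_1$, and $V_A^{\Phi_1}=0$ by assumption. That of a general member of the pencil has an image $\Phi'$ of finite index in $\Phi_1$. Since $\Phi_1$ is finitely generated, there is a subgroup $\Phi\subset \Phi'$ of finite index which is normal in $\Pi_1$.

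Let $P$ be non-torsion. By semisimplicity, there is a smallest $\Phi$-submodule $V_1\subset V_A$ such that the class of $P$ vanishes in $H^1(\Phi,V_A/V_1)$. It is stable under $\Pi_1$. The restriction maps
$$H^1(\Pi_1,V_A/V_1)\to H^1(\Phi_1,V_A/V_1)\to H^1(\Phi,V_A/V_1)$$
are injective, the first one because $(V_A/V_1)^{\Phi_1}=0$. Hence $V_1=V_A$ by Lemma \ref{L1}, and the class of $P$ in $H^1(\Phi',V)$ is non-zero.

Thus $A(S)\otimes\Q$ injects into the first cohomology of $V$ on a curve of genus $\gamma$ with $n$ punctures.
\end{proof}

\subsection{The connection} Assume that $A'$ is simple. Let $P_1,\dots,P_r\in A'(K)$ be the images of $r$ independent sections of $A$. The first de Rham cohomology of $A'$ relative to $\{0,P_1,\dots,P_r\}$ lies in an exact sequence of $K$-vector spaces with regular integrable connection
\begin{equation}\label{ext} 0\to K^r\to \bH\stackrel{\pi}\to H=H^1_{dR}(A'/K)\to 0.\end{equation}
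Its solutions form the sequence of local systems $0\to V_\C\to \bV\to \C^r\to 0$. The space $\omega$ of invariant differentials of $A'$ is a subspace of $\bH$ which injects into $H$. The values of $e\in\omega$ on $\bV$ are the linear combinations of its periods and of the abelian logarithms $\int_0^{P_i}e$.

The local monodromies are quasi-unipotent. Let
$$0\to \cO_C^r\to\overline\bH\to \overline H\to 0$$
be the sequence of Deligne lattices with exponents in $(-1,0]$ \cite{D1}. Explicitly, let $b$ be a closed point of $C$ with uniformizer $u$. Then $y\in\bH$ lies in $\overline\bH_b$ if and only if its values on $\bV$ are $O(|u|^{-\beta})$ for some $\beta<1$, in sectors near a general point of the divisor $b$. For a $K$-subspace $Q\subset\bH$, we set $\overline Q=Q\cap\overline\bH$ and $\deg Q=\deg\overline Q$.

Let $T$ be the sheaf of $\C$-linear derivations of $\cO_C$. This is a bundle of rank {\it two}, an extension of $\cO_C$ by $T_{C/k}$. The subsheaf $T'\subset T$ of vector fields tangent to $B$ is an extension of $\cO_C$ by $T_{C/k}(-B)$, and it preserves $\overline\bH$. Let $\mathcal D\supset\mathcal D_j$ be the sheaves of $\C$-linear differential operators of $\cO_C$ (of any order, and of order $\leq j$), and $D_j$ the generic fiber of $\mathcal D_j$.

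\begin{prop}\label{P} The following properties hold.

$a)$ $(\mathcal D\cdot\overline\bH)\cap K^r=\cO_C^r$.

$b)$ $\deg\omega\geq \kappa n$, where $\kappa>0$ depends only on $g$.

$c)$ A subconnection of $\bH$ which is not contained in $K^r$ has dimension $\geq r/2g$.

$d)$ A non-zero subconnection of $H$ has non-trivial monodromy around every bad point.
\end{prop}

\begin{proof} Fix $b$, and an extension $u=t^l$ over which $A'$ has semistable reduction. Let $\omega'$ be the lattice of invariant differentials of the semiabelian model. Its periods are $O(|\log t|)$. A non-zero multiple of each $P_i$ extends to a section of this model, and therefore has a holomorphic logarithm near a general point of $t=0$.

\smallskip $a)$ By averaging, it follows that the invariants of $\bV$ under the local monodromy at $b$ map onto $\C^r$. The value of $y\in\overline\bH_b$ on an invariant section is single-valued and $O(|u|^{-\beta})$, hence holomorphic. So are its derivatives. The coordinates of an element of $K^r$ are among its values on invariant sections, whence the result.

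\smallskip $b)$ The above estimates show that $\overline\omega_b$ contains $\omega\cap t^{1-l}\omega'$. Choose a basis $(e_i)$ of $\omega'$ formed of eigenvectors for the Galois group $\mu_l$. Then $t^{-a_i}e_i\in\overline\omega_b$ for suitable $0\leq a_i<l$. If $b$ is bad, then either the special fiber has a toric part, or it is an abelian variety on which $\mu_l$ acts non-trivially, in which case some $a_i$ is positive.

By Zarhin's trick, $A'^{\,8}$ is isogenous to a principally polarized abelian variety. The isogeny identifies the lattices of invariant differentials, since the residue characteristic is $0$. The Hodge line bundle is ample on the Satake compactification \cite[V.2]{FC}. Hence there is a Siegel cusp form, of weight $w$ bounded in terms of $g$, which does not vanish at this abelian variety. It defines a non-zero section of $(\det\overline\omega)^{\otimes 8w}$, which vanishes at every bad point in both cases. Thus $8w\deg\omega\geq n$.

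\smallskip $c)$ We may assume that the subconnection, of dimension $\rho$, maps onto an irreducible subconnection of $H$. The latter is dual to a quotient $V_\C\to V''$, and the classes of the $P_i$ in $H^1(V'')$ span a space of dimension $\leq \rho$. These classes come from rational classes, so the same holds for every conjugate of $V_\C\to V''$ under ${\rm Aut}(\C)$. The intersection of the kernels of these conjugates is defined over $\Q$. Let $V'$ be the corresponding quotient of $V$. Then $V'_\C$ is a direct summand of a sum of at most $2g$ conjugates of $V''$. The classes of the $P_i$ in $H^1(V')$ are independent by Lemma \ref{L1}, whence $r\leq 2g\rho$.

\smallskip $d)$ The largest local subsystem of $V_\C$ with trivial monodromy around $b$ is defined over $\Q$, and is a sum of isotypic components. It is therefore a subvariation of Hodge structures \cite[1.13]{D3}, and comes from an abelian subvariety \cite[4.4.3]{D2}. Since $A'$ is simple and $b$ is bad, it is zero.
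\end{proof}

\section{Counting degrees}

\subsection{General setting} In \S\S 3, 4, 5, we consider a sequence of data as in \S 2.2, indexed by an integer $\nu$ which is dropped from the notation. We assume that

\smallskip $(\ast)$ {\it $g$ is fixed, $r\to\infty$, $n\to\infty$, the genus $\gamma$ is bounded, and $C$ carries a non-zero effective divisor of bounded degree.}

\smallskip We fix a non-principal ultrafilter on the set of indices. Limits are taken along it, and assertions are meant for almost all $\nu$. A bounded sequence of integers is thus a fixed integer. The constants in $O(1)$ and $O(n)$ are independent of $\nu$, but may depend on fixed integers such as the order of an operator. For a coherent sheaf $E$ on $C$ of degree $O(n)$, we set
$$d(E)=\lim\, (\deg E)/n.$$

Sheaves of degree $O(1)$ are negligible for $d$. Note that the slopes of ${\rm Sym}^jT$ are $O(1)$. Let us call a derivation of $K$ {\it small} if it has $O(1)$ poles, with multiplicities, as a rational section of $T$. By Riemann-Roch, there is a basis of small derivations.

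\subsection{Moderate subspaces} A subspace $Q\subset\bH$ is {\it moderate} if $\dim Q=O(1)$ and $|\deg Q|=O(n)$.

\begin{lem}\label{L3} The degrees of all subsheaves of $\overline H$ and of $\overline\bH$ are bounded above by $O(n)$. If $Q\subset Q'$ are moderate and $\partial$ is small, then
$$Q+\partial Q,\qquad D_jQ,\qquad \{y\in Q\mid \partial y\in Q'\},\qquad Q\cap K^r$$
are moderate.
\end{lem}

\begin{proof} Let $E_0\subset\overline H$ be a semistable subbundle of maximal slope $\mu$, and let $E_{l+1}$ be the saturation of $E_l+T_{C/k}(-B)\cdot E_l$. Then $E_{l+1}/E_l$ contains a quotient of $T_{C/k}(-B)\otimes E_l$ with finite colength. Hence the slopes of $E_{2g}$ are $\geq\mu-O(n)$. But $E_{2g}$ is stable under $T_{C/k}(-B)$, so its degree is minus the sum of its exponents, which is at most $2gn$. Thus $\mu\leq O(n)$. This proves the first assertion, since subsheaves of $\cO_C^r$ have degree $\leq 0$.

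It follows that the quotients of $\overline Q$ have degree $\geq -O(n)$, and that the subsheaves of $\overline\bH/\overline{Q'}$ have degree $\leq O(n)$. Now $\partial$ induces a linear map $\overline Q\to(\overline\bH/\overline{Q'})(Z)$, where $Z$ is an effective divisor of degree $O(n)$. Its kernel, its image and the saturation of its image therefore have degree $O(n)$. This settles the third subspace, and the first one by taking $Q'=Q$. The second is an iterated sum of subspaces of the first kind, and a sum of two moderate subspaces is moderate by the same bounds. For the last one, use the map $\overline Q\to\overline H$.
\end{proof}

\subsection{The order filtration}\label{filt} For a moderate subspace $Q$, we set
$$Q_j=D_jQ,\qquad M_j=Q_j/Q_{j-1},\qquad N_j=Q_j\cap\cO_C^r,\qquad G_j=N_j/N_{j-1}.$$
Then $\bigoplus M_j$ is a graded module over ${\rm Sym}\,T_K$, generated in degree $0$. The spaces $\pi(Q_j)$ are stationary for $j\geq 2g$. Hence, for $j>2g$, $G_j$ is a vector bundle with generic fiber $M_j$. Since vector fields preserve $\cO^r_C$, we have linear maps
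$$T\otimes G_j\to G_{j+1}.$$

Assume that some small derivation $\eta$ induces surjections $M_j\to M_{j+1}$ for all large $j$. Then there are fixed integers $j_0>2g$ and $m\geq 0$ such that, for every $j\geq j_0$, $\dim M_j=m$ and $\eta: M_j\to M_{j+1}$ is bijective. The sequence $d(G_j)$ is therefore non-decreasing for $j\geq j_0$. Since $d(N_j)\leq 0$ for all $j$, we conclude that
\begin{equation}\label{conv} d(G_j)\ \text{ has a finite limit $a\leq 0$ when $j\to\infty$, and }\ d(N_j)/j\to a.\end{equation}

\section{An equation of Cauchy-Kovalevskaya type}

\subsection{} The next proposition says that, for a suitable $e$, the derivatives of order $j+1$ of the periods and logarithms of $e$ are expressed in terms of those of order $\leq j$ and of their derivatives {\it along the pencil}.

\begin{prop}\label{A} Let $\partial$ be a non-zero derivation of $K$ which vanishes on $k$. There are a fixed integer $j$ and a non-zero $e\in\omega$, spanning a moderate line, such that
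$$D_{j+1}e=D_je+\partial (D_je).$$
\end{prop}

Multiplying $\partial$ by a function, we may assume that it is small. By \ref{P} $b)$ and Riemann-Roch, $\overline\omega$ has a line subbundle $L$ with $\lambda:=d(L)>0$. Let $Q=Ke$ be its generic fiber. With the notation of \S\ref{filt}, we have to show that $\partial: M_j\to M_{j+1}$ is surjective for some $j$.

\subsection{Linear growth} The sheaf $\mathcal D_jL$ is a quotient of $\mathcal D_j\otimes L$, so its slopes are $\geq \deg L-O(1)$. By \ref{P} $a)$, it is an extension of a subsheaf of $\overline H(jB)$ by a subsheaf of $\cO_C^r$. Hence
$$\lambda\dim Q_j\leq 2gj+c_0,$$
where $c_0$ does not depend on $j$. Since $\dim D_j$ grows quadratically, some non-zero form in ${\rm Sym}\,T_K$ kills the cyclic module $\bigoplus M_j$. A small derivation $\eta$ which does not divide this form induces surjections $M_j\to M_{j+1}$ for large $j$. Thus \S\ref{filt} applies.

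Let us identify the spaces $M_j$, $j\geq j_0$, by means of $\eta$. Then $\partial$ becomes an endomorphism of a space of dimension $m$. For $j\geq j_0+m$, set
$$M'_j=\partial^mM_{j-m},\qquad M''_j=M_j/M'_j,\qquad G'_j=G_j\cap M'_j,\qquad G''_j=G_j/G'_j .$$
The endomorphism $\partial$ is bijective on $M'$, and $\partial^m=0$ on $M''$. We have to show that $M''=0$.

The slopes of each $G_j$ are $O(n)$, so that $d(G'_j)$ and $d(G''_j)$ are defined. Both sequences are non-decreasing, because $\eta$ preserves $M'$. By \eqref{conv}, they have finite limits $a'$ and $a''$, with $a'+a''=a$. We shall prove that $a''>0$ if $M''\neq 0$, and then that $a''\leq 0$.

\subsection{A lower bound for $a''$} Assume that $M''\neq0$. Let $J_j\subset\overline H$ be the image of $L$ under the operators of order $\leq j$ generated by $\cO_C$ and $T'$. For $j\geq 2g$, these sheaves have the same rank, and $d(J_j)$ is non-decreasing and bounded. Hence $d(J_j/J_{j-1})\to 0$.

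Let $R_j$ be the kernel of the surjection ${\rm Sym}^jT'\otimes L\to J_j/J_{j-1}$. A local section of $R_j$ is the symbol of an element of $Q_j\cap\overline\bH$ which is killed by $\pi$, that is, of an element of $N_j$. Hence $R_j$ maps into $G_j$, and ${\rm Sym}^mT\otimes R_j$ maps into $G''_{j+m}$.

Let $F$ be the image of ${\rm Sym}^{j+m}T\otimes L$ in $M''_{j+m}$. It is non-zero, so $d(F)\geq\lambda$. Locally, $T$ has a basis $(\xi,\tau)$ with $\xi$ proportional to $\partial$ and $\tau\in T'$. Monomials divisible by $\xi^m$ vanish in $M''$, and the other monomials of degree $j+m$ are divisible by $\tau^j$. Thus $F$ is also the image of ${\rm Sym}^mT\otimes{\rm Sym}^jT'\otimes L$, and
$$d(G''_{j+m})\geq\lambda-(m+1)\,d(J_j/J_{j-1}).$$
In the limit, $a''\geq\lambda>0$.

\subsection{An upper bound for $a''$} Fix integers $p>i\geq j_0+m$. We construct, by descending induction on $j\in[i,p]$, subspaces $X_j\subset Q_p\cap K^r$ and fixed integers $q_j$ such that
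$$Q_j\cap K^r\subset X_j,\qquad \partial^{l}X_j\subset Q_{j+l}\quad\text{for all } l\geq q_j .$$
We start with $X_p=Q_p\cap K^r$ and $q_p=0$. Given $X_j$ with $j>i$, put $q=q_j+p+m$ and consider the map
$$\phi: X_j\to M_{j+q},\qquad y\mapsto\partial^qy .$$
For $l<q$, one has $\partial^ly\in Q_{j+q-1}$: use the induction hypothesis if $l\geq q_j$, and the inclusion $X_j\subset Q_p$ otherwise. By Leibniz's rule, $\phi$ is therefore $K$-linear. It takes its values in $M'_{j+q}$, since $q-q_j\geq m$. Its restriction to $Q_j\cap K^r$ is already onto $M'_{j+q}$. We set $X_{j-1}=\ker\phi$ and $q_{j-1}=q$.

Up to a twist of degree $O(1)$, $\phi$ embeds $\overline{X_j}/\overline{X_{j-1}}$ into the bundle $G'_{j+q}$, which has the same rank. On the other hand $\deg X_i\leq 0$, since $\overline{X_i}\subset\cO_C^r$. Summing up, we get $d(N_p)\leq (p-i)\,a'$. Dividing by $p$ and using \eqref{conv}, we find $a\leq a'$, that is, $a''\leq 0$. This proves Proposition \ref{A}.\qed

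\section{The discriminant is characteristic}

\subsection{} So far, we have not used the assumption $r\to\infty$. It enters now, through \ref{P} $c)$: every subconnection of $\bH$ of bounded dimension is contained in $K^r$.

\begin{prop}\label{B} Let $Q\not\subset K^r$ be a moderate subspace, and $\partial$ a small derivation such that $D_1Q=Q+\partial Q$. There is a fixed integer $m\geq 1$ such that, for every $\epsilon>0$, one can find a line bundle $\mathcal L$ of degree $\leq\epsilon n$ and a section $\Delta$ of $\,{\rm Sym}^mT^\vee\otimes\mathcal L$ with the following properties:

$i)$ $\Delta(\partial)\neq 0$,

$ii)$ for all bad points $b$ outside a set of degree $\leq\epsilon n$, and all $\tau\in T'_b$, the section $\Delta(\tau)$ vanishes at $b$.
\end{prop}

Note that $\partial$ is no longer assumed to vanish on $k$.

\subsection{Construction of the web} Since $T_KM_0=\partial M_0$, the maps $\partial: M_j\to M_{j+1}$ are surjective, and \S\ref{filt} applies with $\eta=\partial$. One has $m\geq1$, for otherwise $Q_{j_0}$ would be a subconnection.

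Let now $J_j=\pi(\overline{Q_j})\subset\overline H$. For $j\geq j_0$, these sheaves have the same rank, and $d(J_j)$ is non-decreasing and bounded by Lemma \ref{L3}. In view of \eqref{conv}, we can fix $j\geq j_0$ such that
$$d(G_{j+2})-d(G_{j+1})<\epsilon,\qquad d(J_{j+1}/J_j)<\epsilon .$$
We set $\mathcal L=\det G_{j+2}\otimes\det G_{j+1}^\vee$ and
$$\Delta(\tau)=\det\,(\tau: G_{j+1}\to G_{j+2}).$$
Property $i)$ is clear. For $ii)$, let $b$ be a bad point at which $J_j=J_{j+1}$, and assume that $\Delta(\tau)$ does not vanish at $b$ for some $\tau\in T'_b$. We localize all sheaves at $b$ and derive a contradiction.\footnote{The argument is an elementary analogue of the Gabber-Kashiwara purity theorem for characteristic varieties, which is not used here.}

\subsection{Lowering the order} Set
$$E=\mathcal D\cdot\overline\bH,\qquad I_l=\mathcal D_lJ_j,\qquad I=\textstyle\bigcup_l I_l .$$
One has $\tau J_j\subset J_{j+1}=J_j$ and $[\tau,\mathcal D_l]\subset\mathcal D_l$, so each $I_l$ is stable under $\tau$. We claim that
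\begin{equation}\label{low} I_l\subset\pi(E\cap Q_j)\quad\text{for every } l.\end{equation}
This is clear for $l=0$. If it holds for $l$, then $I_{l+1}\subset\pi(E\cap Q_{j+1})$ by differentiation. Let $y\in E\cap Q_{j+1}$ be any element with $\pi(y)\in I_{l+1}$. There is $y'\in E\cap Q_{j+1}$ such that $\pi(y')=\pi(\tau y)$. By \ref{P} $a)$, $\tau y-y'$ lies in $N_{j+2}$. Since $\tau: G_{j+1}\to G_{j+2}$ is an isomorphism, the class of $y$ in $M_{j+1}$ lies in $G_{j+1}$. Subtracting from $y$ an element of $N_{j+1}$, which does not change $\pi(y)$, we get an element of $E\cap Q_j$. This proves \eqref{low}.

Let $E'$ be the $\mathcal D$-module $E\cap\pi^{-1}(I)$. We have shown that $\pi(E'\cap Q_j)=I$, and also that the image of $E'\cap Q_{j+1}$ in $M_{j+1}$ is contained in $G_{j+1}$. In particular, this image is finitely generated over $\cO_b$.

\subsection{End of the proof} Set $Y_0=Q_{j+1}$, $Y_1=Q_j$, and
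$$Y_{l+1}=\{y\in Y_l\mid T y\subset Y_l\}\quad (l\geq1).$$
A basis of $T$ at $b$ defines injective $K$-linear maps $Y_l/Y_{l+1}\to(Y_{l-1}/Y_l)^2$. They send the image of $E'\cap Y_l$ into that of $(E'\cap Y_{l-1})^2$. By induction, all these images are finitely generated over $\cO_b$.

The sequence $(Y_l)$ stabilizes at a subconnection of bounded dimension, which is killed by $\pi$. Hence $I=\pi(E'\cap Y_1)$ is finitely generated. It is thus a $\mathcal D$-stable lattice in the non-zero subconnection $\pi(Q_j)$ of $H$. The latter has therefore trivial monodromy around $b$, which contradicts \ref{P} $d)$.\qed

\section{Proof of Theorems \ref{T2} and \ref{T1}}

\subsection{Reduction to a minimal factor} Assume that Theorem \ref{T2} fails for some $(g,\delta)$. Replacing the counterexamples by simple factors, we get a sequence of abelian schemes $A$ as in \S 2, satisfying $i)$, with $r\to\infty$.

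Let us say that a sequence of extensions $K/K_0$ is {\it bounded} if their degrees, and the degrees of their branch curves in $\PP^2$, are $O(1)$. A compositum of two bounded extensions is bounded. Among all bounded extensions $K$ and all non-zero quotients $A'$ of $A_K$, we choose a pair for which $\dim A'$ is minimal. Then {\it $A'$ is simple, and remains simple over every bounded extension containing $K$.}

Any pencil of degree $\leq\delta$ of such an extension satisfies $(\ast)$. Indeed, $\gamma$ is bounded by Hurwitz's formula, a line cuts out a divisor of bounded degree, and $n\to\infty$ by Lemma \ref{L2}.

\subsection{Construction of a second pencil}

\subsubsection{} We first take for $k$ the algebraic closure of $\C(s)$ in $K$, a pencil of degree one. The derivations $\partial_s$ and $\partial_x$ are small. We apply Proposition \ref{A} to $\partial_x$, then Proposition \ref{B} to $Q=D_je$. This provides an integer $m$ and, for every $\epsilon$, a polynomial
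$$\sigma(Z)=\Delta(\partial_s+Z\partial_x)$$
of degree $m$, whose coefficients are sections of a line bundle of degree $\leq\epsilon n+O(1)$. In what follows, the constants in $O(\epsilon n)$ are independent of $\epsilon$, and the terms $O(1)$ are absorbed in them.

Let us discard $O(\epsilon n)$ bad points. At each of the remaining ones, $b$, the following holds: $(s,x)$ are local coordinates, the leading coefficient of $\sigma$ does not vanish, and the slope $dx/ds$ of the curve $b$ is a root of $\sigma$. Moreover, the image of $b$ in $\PP^2$ has degree $\leq\delta$.

If $\epsilon$ is small, there are therefore a root $\zeta$ of $\sigma$, and a set $\Sigma$ of places of $\tilde K=K(\zeta)$ lying above these points, of total degree $\geq n/2m$ over $k$, at which the value of $\zeta$ is the slope. The polar divisor of $\zeta$ has degree $O(\epsilon n)$. So has the ramification divisor of $\tilde K/K$, which is bounded by the discriminant of the minimal polynomial of $\zeta$. Removing the ramified places, we may assume that $\deg\Sigma\geq n/3m$, that the places in $\Sigma$ are bad for $A'_{\tilde K}$, and that the derivation
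$$\partial=\partial_s+\zeta\partial_x$$
is regular at each of them and tangent to it.

\subsubsection{} We now use the extactic determinant, \cf \cite{P}. Let $w\in\tilde K$ be the Wronskian, with respect to $\partial$, of the monomials of degree $\leq\delta$ in $s,x$. Since $\partial$ has $O(\epsilon n)$ poles, so has $w$. On the other hand, $w$ vanishes on $\Sigma$, since the monomials become linearly dependent over $\C$ in the residue fields. We fix $\epsilon$ small enough for this to imply $w=0$.

The monomials are then linearly dependent over the field of constants $\tilde k=\ker\partial$. Hence $\tilde k$ is a pencil of $\tilde K$, of degree $\leq\delta$. Let $F\in\tilde k[s,x]$ be the equation of its image in the plane, and let $\Gamma$ be the curve described by $F$ in the projective space of plane curves of its degree. The incidence surface in $\Gamma\times\PP^2$ has a function field $K_\Gamma\subset\tilde K$. Since $\zeta=-F_s/F_x$, one has $\tilde K=KK_\Gamma$, and
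$$\deg\Gamma=[K_\Gamma:K_0]\leq m\,[K:K_0]=O(1).$$
The inverse image of a general line in the incidence surface is thus a curve of bounded bidegree in $\Gamma\times\PP^1$, and its genus is bounded. It follows that $K_\Gamma$, and hence $\tilde K$, is a bounded extension. Since $F_s$ and $F_x$ have bounded bidegree, it also follows that $\zeta$ has only $O(1)$ poles over $k$, so that $\partial$ is small.

\subsection{Conclusion} We replace $K$ by $\tilde K$, and $k$ by its algebraic closure in $\tilde K$. We now have two pencils $k$ and $\tilde k$ which satisfy $(\ast)$. The words ``moderate'' and ``small'' and the letter $n$ will refer to $k$. There is a fixed $\theta>0$ such that $\deg\Sigma\geq\theta n$.

The connection $\bH$ and its subspace $\omega$ do not depend on the pencil. By Proposition \ref{A}, {\it applied to $\tilde k$}, there are a fixed integer $j$ and a non-zero $e\in\omega$ such that $Q'=D_je$ satisfies $D_1Q'=Q'+\partial Q'$. This subspace need not be moderate for $k$, so we enlarge it. Set
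$$Q^{(0)}=D_j\omega,\qquad Q^{(l+1)}=\{y\in Q^{(l)}\mid\partial_xy\in Q^{(l)}+\partial Q^{(l)}\}.$$
These subspaces contain $Q'$, and they are moderate by \ref{P} $b)$ and Lemma \ref{L3}. After a bounded number of steps, they stabilize at a moderate subspace $Q\ni e$ such that $D_1Q=Q+\partial Q$.

We apply Proposition \ref{B} to $Q$, $\partial$ and the pencil $k$, with $\theta/3$ in place of $\epsilon$. Then $\Delta(\partial)$ is a non-zero section of a line bundle of degree $\leq\theta n/3+O(1)$. Since $\partial$ is tangent to $\Sigma$, this section vanishes on a divisor of degree $\geq 2\theta n/3$. This contradiction proves Theorem \ref{T2}.\qed

\subsection{Hyperplane arrangements}\label{hyp} Let $A$ be as in Theorem \ref{T1}, and let us restrict it to a general plane. By the Zariski-Lefschetz theorem, the map of fundamental groups is surjective. Since $A(S)\otimes\Q$ injects into $H^1(S,V_A)$ (\cf \cite[\S 3.2]{A2}), the rank does not decrease. It remains to see that the restriction is not $1$-fibered.

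Consider a one-parameter family of lines in the plane. If its general member is transversal to the arrangement, the fundamental group of this member maps onto that of $S$, and there is no fixed part on it. Otherwise, the family is the pencil of lines through a multiple point. This point lies on an intersection $X$ of two hyperplanes of the arrangement, and the general member is a general line in a general hyperplane containing $X$. A fixed part on this line extends to that hyperplane, by Zariski-Lefschetz again. Then $A$ has a non-zero Chow trace relative to the projection from $X$, which is excluded. Thus one can take $c(g)=c(g,1)$.\qed

\section{Variants and complements}

\subsection{Finite monodromy} Let $V$ be a complex local system with finite monodromy group $G$ on a smooth variety, and let $Y$ be a smooth projective equivariant model of the associated Galois covering. We set
$$h(V)=\dim\,(H^1(Y,\C)\otimes V)^G.$$

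\begin{thm}\label{T4} Let $S\subset\PP^2$ be the complement of a union of curves of degree $\leq\delta$. If $V$ has finite monodromy on $S$ and is not $\delta$-fibered, then $h(V)$ is bounded in terms of $\delta$ and $\rk V$ only.
\end{thm}

\begin{proof} We may assume that $V$ is irreducible, and argue on a sequence with $h(V)\to\infty$. Lemma \ref{L1} holds for every non-zero class in $H^1(\Pi,V)$. Indeed, after restriction to a normal subgroup of finite index, the smallest submodule modulo which the class vanishes is non-zero and $\Pi$-stable, hence equal to $V$. Lemma \ref{L2} follows as before, with $r=h(V)$ and with $\rk V$ in place of $2g$.

As in \S 6.1, let $V'$ be a non-zero quotient of $V$ over a bounded extension $K$, of minimal rank. It remains irreducible over every bounded extension containing $K$, and $h(V')\geq h(V)$ there. Given a pencil, we construct a substitute for \eqref{ext}.

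Let $z=e^{2\pi i\alpha}$ be a root of unity, with $0<\alpha<1$. One has $4\pi\min(\alpha,1-\alpha)\geq|1-z|^2$. If $z$ has order $l$, the mean of $|1-z|^2$ over the Galois conjugates of $z$ is $2-2\mu(l)/\varphi(l)\geq 1$. Hence some conjugate of $V'$ under ${\rm Aut}(\C)$ has the following property: its Deligne lattice on $C$, and that of its dual, have degree $\geq n/4\pi$. Conjugation changes neither $h$ nor the bad points. By Hodge symmetry, one of these two local systems, say $V''$, carries $r'\geq h(V)/2$ independent $1$-forms $\eta_i$ which are holomorphic on the corresponding surface $Y$.

Let $H$ be the connection dual to $V''$, and let $\bH=K^{r'}\oplus H$, with the connection for which the values of $e\in H$ are its values on $V''$ and the functions $\langle e,\int\eta_i\rangle$. We take $\omega=H$. Let us check the properties of Proposition \ref{P}. The integrals $\int \eta_i$ are bounded and have monodromy-invariant determinations near every divisor. This gives $a)$, and shows that $\overline\omega=\overline H$, whence $b)$. Properties $c)$ (with $r'$ in place of $r$) and $d)$ follow from the irreducibility of $V''$ and the independence of the classes of the $\eta_i$.

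Sections 3, 4, 5 use nothing else, and $b)$ is used there only in Proposition \ref{A}. We can therefore repeat \S 6.2 with a choice of $V''$ adapted to $k$, and \S 6.3 with a choice adapted to $\tilde k$. In the latter step, $\omega$ is still moderate for $k$, since $\deg\overline H\geq0$ for every pencil.
\end{proof}

Theorem \ref{T3} follows. Let $V$ be the quotient of the permutation local system of the covering by the constants. Then $h(V)$ is twice the irregularity, and $V$ has a non-zero section over the smooth locus of a subvariety of $S$ if and only if the inverse image of this subvariety is reducible. One concludes by restriction to a general plane, as in \S\ref{hyp}.

\subsection{Ramified base changes of Kuga families} By the theorem of Mok and To \cite{MT}, a Kuga family without locally constant part has only torsion sections. After a ramified base change, sections appear, and Mok has studied bounds for their rank in terms of the volume of the ramification divisor \cite{Mo}. Theorem \ref{T2} shows that, in fixed degree, the number of components of the branch divisor is irrelevant.

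\begin{cor} Let $X$ be a normal projective variety with a fixed embedding, and $A$ a geometrically simple abelian variety over $\C(X)$ whose moduli map has an image of dimension $\geq2$. For given $d$ and $\delta$, the rank of $A(L)$ is bounded when $L$ runs through the extensions of $\C(X)$ of degree $\leq d$ whose branch divisor has all its components of degree $\leq\delta$.
\end{cor}

\begin{proof} Fix a finite linear projection $X\to\PP^N$. The Weil restriction of $A_L$ to $\C(\PP^N)$ has Mordell-Weil group $A(L)$ and bounded dimension. It extends to an abelian scheme outside a union of hypersurfaces of bounded degree. Let us restrict it to a very general plane. On the inverse image of this plane in $X$, the moduli map of $A$ is generically finite and the very general fiber of $A$ is simple. Hence $A$ has no fixed part on any finite covering of a curve passing through a very general point of this surface, and Theorem \ref{T2} applies.
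\end{proof}

This applies in particular to the universal abelian scheme of relative dimension $g\geq2$, with any level structure.

\subsection{Sections of families of curves} By the uniform Mordell-Lang theorem \cite{Ku}, a curve of genus $g\geq 2$ in characteristic $0$ meets a subgroup of rank $r$ of its Jacobian in at most $c^{1+r}$ points, where $c$ depends only on $g$. Together with Theorem \ref{T1}, this gives:

\begin{cor} Consider a smooth proper family of curves of genus $g\geq2$ over the complement of a hyperplane arrangement. If no non-zero abelian subscheme of its Jacobian comes from a pencil, the number of its sections is bounded in terms of $g$ only.
\end{cor}

\end{sloppypar}

\end{document}
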